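\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\mi{\mathrm{i}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\renewcommand\Re{\mathrm{Re}\,}
\begin{document}

\title{Complex entire solutions of nonlinear heat equations are equilibria:\\
complex blow-up without non-resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fiedler and Stuke have shown that a heteroclinic orbit of an analytic semigroup is not entire in complex time, if its target is stable and the unstable spectrum at its source is real, semisimple, and non-resonant. For the quadratic heat equation
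\[
w_t=w_{xx}+6w^2-\lambda \tag{$*$}
\]
this leaves out unstable targets, exceptional parameters $\lambda$, and general orbits from non-homogeneous sources of Morse index above 22.

\smallskip\noindent
We remove all these restrictions. Every complex entire solution of $(*)$ is an equilibrium, for every $\lambda$. Each real heteroclinic orbit therefore contains initial data which blow up under the associated Schr\"odinger equation, and we bound the blow-up time. Both facts follow from an abstract estimate of Schottky--Landau type, which makes no reference to equilibria or spectra. We also show that entire solutions of $w_t=\Delta w+f(w)$ are stationary for any non-affine entire $f$, in any space dimension, and without boundary conditions.

\smallskip\noindent
For arbitrary entire vector fields, in contrast, none of the three spectral conditions at the source can be omitted. For each of them we construct a complex entire heteroclinic orbit in $\CC^{10}$ which violates that condition only.
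\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{Int}

\subsection{The paradigm of Fiedler and Stuke}\label{Para}

According to a paradigm of Fiedler and Stuke \cite{FS}, nonstationary solutions which are bounded for all real times should become singular somewhere in complex time $t=r+\mi s$. Their test objects are \emph{heteroclinic orbits} $\Gamma:W_-\leadsto W_+$ of
\begin{equation}\label{sgr}
\dot w=Aw+f(w).
\end{equation}
These are nonconstant solutions which tend to equilibria $W_\pm$ for $r\to\pm\infty$. In \cite{FS}, the operator $A$ generates an analytic semigroup on a complex Banach space $X$. The nonlinearity $f:X^\alpha\to X$ is entire on a fractional power space, with $f'$ bounded on bounded sets. The main result, \cite[theorem 1.1]{FS}, excludes an entire extension of $\Gamma$ under four assumptions:
\begin{enumerate}[(i)]
\item both equilibria $W_\pm$ are hyperbolic;
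\item the target $W_+$ is linearly stable;
\item the source $W_-$ has finite unstable dimension;
\item the unstable part of the linearization at $W_-$ is diagonalizable, and its eigenvalues are real and non-resonant.
\end{enumerate}
Here non-resonance means that no unstable eigenvalue is a sum of two or more unstable eigenvalues, repetitions allowed. The case of one-dimensional fast unstable manifolds goes back to Stuke \cite{Stuke}. For ODEs, Fiedler \cite{Fiedler} replaces (ii) by the analogue of (iv) for the stable spectrum at $W_+$.

The principal application in \cite{FS} is the quadratic heat equation
\begin{equation}\label{heat}
w_t=w_{xx}+6w^2-\lambda,\qquad 0<x<\tfrac12,
\end{equation}
with Neumann boundary conditions and $\lambda>0$. Assumption (ii) forces the target to be $W_0=-\sqrt{\lambda/6}$. Assumption (iv) is verified outside exceptional sets of parameters. For non-homogeneous sources of Morse index $n$, the verification requires either $n\le22$, or that $\Gamma$ lie in a fast unstable manifold of dimension below $1+n/\sqrt2$. See \cite[theorems 1.2--1.4]{FS}. We are not aware of any later removal of these restrictions.

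We will dispense with all of (i)--(iv), and with heteroclinicity itself, for two large classes of equations. Both contain \eqref{heat}. We will also show that some restriction on the equation is unavoidable: in the full generality of \cite{FS}, the theorem becomes false when any part of (iv) is dropped.

\subsection{Resolvent setting}\label{Set}

Let $A:D(A)\to X$ be a linear operator in a complex Banach space $X$. Let $f:D(A)\to X$ be any map, and let $p(w)=P(w,\dots,w)$ for a bounded $d$-linear map $P:X^d\to X$ of degree $d\ge2$. We assume that, for some $B,\kappa>0$:
\begin{enumerate}
\item[(A1)] The resolvents $J_h:=(1-hA)^{-1}$ exist and satisfy $\|J_h\|\le B$, for $0<h\le\kappa$.
\item[(A2)] For each $\eps>0$ there is $C_\eps$ such that
\[
\|f(w)-p(w)\|\le\eps\big(\|w\|^d+\|Aw\|\big)+C_\eps\qquad\text{on }D(A).
\]
\item[(A3)] If $v\in D(A)$, $\|v\|=1$, $0<h\le\kappa$, and $h\|Av\|\le\kappa$, then $\|J_hp(v)\|\ge\kappa$.
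\end{enumerate}
Any generator of a strongly continuous semigroup satisfies (A1). Assumption (A2) identifies $p$ as the leading part of $f$. Assumption (A3) says that this leading part does not degenerate. For bounded $A$, it amounts to $\inf_{\|v\|=1}\|p(v)\|>0$. We will see in lemma \ref{Markov} that the maximum principle implies (A3), in sup-norm, for $p(w)=w^d$.

A \emph{holomorphic solution} of \eqref{sgr} is a holomorphic map $w$ from a domain in $\CC$ to $X$ which takes values in $D(A)$ and satisfies \eqref{sgr}. If the domain is $\CC$, we call $w$ \emph{complex entire}.

Suppose $f$ is entire on $X$, or on $X^\alpha$. Then any holomorphic extension of a real-time solution, with values in that space, is a holomorphic solution. Indeed, \eqref{sgr} is equivalent to $w=J_h(w-h\dot w+hf(w))$, and the identity theorem applies.

\subsection{Abstract result}\label{Abs}

Our main result says that a solution can only be holomorphic on a large disc if it moves slowly at the center. The two estimates resemble the classical theorems of Schottky and Landau on functions which omit two values.

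\begin{thm}\label{thmmain}
Assume \textup{(A1)--(A3)}. Then there is a constant $C$, depending only on $d$, $B$, $\kappa$, $\|P\|$ and the constants $C_\eps$, with the following property. Let $w$ be a holomorphic solution of \eqref{sgr} on a disc $|t-t_0|<R$, and put
\begin{equation}\label{K}
K:=1+\|w(t_0)\|+R^{-1/(d-1)}.
\end{equation}
Then
\begin{equation}\label{landau}
\sup_{|t-t_0|\le R/C}\|w(t)\|\le CK\qquad\text{and}\qquad\|\dot w(t_0)\|\le CK/R.
\end{equation}
In particular, every complex entire solution of \eqref{sgr} is an equilibrium.
\end{thm}

\subsection{The quadratic heat and Schr\"odinger equations}\label{Qua}

We treat \eqref{heat} in $X=C^0([0,\frac12],\CC)$, with the sup-norm $\|\cdot\|_\infty$. This includes the $H^1$-valued solutions of \cite{FS}.

\begin{thm}\label{thmheat}
There is an absolute constant $C_0\ge1$ such that, for any $\lambda\in\CC$, any holomorphic solution of \eqref{heat} on $|t-t_0|<R$ satisfies
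\begin{equation}\label{heatbound}
\|w_t(t_0)\|_\infty\le\frac{C_0}{R}\Big(|\lambda|^{1/2}+\|w(t_0)\|_\infty+\frac1R\Big).
\end{equation}
In particular, no heteroclinic orbit of \eqref{heat} is complex entire. This holds for all parameters, all sources, and all targets, hyperbolic or not.
\end{thm}

In the imaginary time direction, \eqref{heat} becomes the nonconservative Schr\"odinger equation
\begin{equation}\label{psi}
\mi\psi_s=\psi_{xx}+6\psi^2-\lambda,
\end{equation}
which is locally well-posed in $H^1$. For real $\lambda$ and real initial data we have $\psi(-s)=\overline{\psi(s)}$. The maximal interval of existence then has the form $(-s^*,s^*)$. If $s^*<\infty$, the $H^1$-norm of $\psi$ blows up at $\pm s^*$.

\begin{thm}\label{thmpsi}
Let $\lambda>0$, and let $\Gamma:W_-\leadsto W_+$ be any real heteroclinic orbit of \eqref{heat}. Fix $r_1\in\RR$ such that $\Gamma_t(r_1)\ne0$, and define
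\begin{equation}\label{R}
R:=3C_0\left(\frac{\sqrt\lambda+\|\Gamma(r_1)\|_\infty}{\|\Gamma_t(r_1)\|_\infty}+\|\Gamma_t(r_1)\|_\infty^{-1/2}\right).
\end{equation}
Then there is a real $r_0$ with $|r_0-r_1|<R$, such that the solution of \eqref{psi} with $\psi(0)=\Gamma(r_0)$ blows up at times $\pm s^*$, where $0<s^*<R$.

If $W_+=W_0$, then $r_0$ can be chosen such that $s^*\le C/\sqrt\lambda$, with an absolute constant $C$.
\end{thm}

The homogeneous orbit $\Gamma(t)=-\sqrt{\lambda/6}\,\tanh(\sqrt{6\lambda}\,t)$ shows that the last statement is optimal, up to the value of $C$. On that orbit, blow-up occurs for $r_0=0$ only, and $s^*=\pi/(2\sqrt{6\lambda})$.

\subsection{Entire nonlinearities}\label{Ent}

Rellich \cite{Rellich} proved that the ODE $\ddot w=f(w)$ has no nonconstant entire solutions, when $f$ is entire and not affine. Our next result is a parabolic counterpart, for
\begin{equation}\label{heatf}
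w_t=\Delta w+f(w),\qquad x\in\Omega\subseteq\RR^N.
\end{equation}
It is local in $x$, and does not depend on any choice of norm.

\begin{thm}\label{thmf}
Let $f:\CC\to\CC$ be entire and not affine. Let $\Omega$ be open and connected, and let $D\subset\CC$ be an open disc. Assume $w:D\times\Omega\to\CC$ is continuous, is holomorphic in $t$, and solves \eqref{heatf} in the sense of distributions. If $w_t\not\equiv0$, then the set
\[
E:=\{x\in\Omega\mid w(\cdot,x)\text{ extends to an entire function}\}
\]
is locally pluripolar in $\CC^N$. In particular, $E$ has Lebesgue measure zero in $\RR^N$.
\end{thm}

Thus a nonstationary solution fails to be entire at almost every single point $x$. The assumption on $f$ is necessary, because every affine $f$ admits nonstationary entire solutions. The set $E$ need not be empty: for odd $f$, a solution which is odd in $x$ vanishes at $x=0$ for all $t$.

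\subsection{Limits of the paradigm}\label{Lim}

It is natural to ask whether assumption (iv) is merely an artifact of the proof by Poincar\'e linearization in \cite{FS}. It is not.

\begin{thm}\label{thmex}
Let $\Lambda$ be any of the following $2\times2$ matrices:
\begin{enumerate}[(a)]
\item $\mathrm{diag}(1,m)$, for an integer $m\ge2$;
\item the Jordan block with eigenvalue $1$;
\item $\mathrm{diag}(\mu,\bar\mu)$, for $\mu=(1+\mi)/2$.
\end{enumerate}
Then there is an entire vector field $f$ on $\CC^{10}$, real on $\RR^{10}$, with a real heteroclinic orbit $\Gamma:W_-\leadsto W_+$ which is complex entire. Both equilibria are hyperbolic, $W_+$ is linearly stable, and the unstable part of $f'(W_-)$ is similar to $\Lambda$.
\end{thm}

Assumptions (i)--(iii) hold in all three cases. Of assumption (iv), case (a) only violates non-resonance, case (b) only violates diagonalizability, and case (c) only violates reality.

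\subsection{Outline}

Section \ref{Slow} proves theorem \ref{thmmain}. In section \ref{Max} we derive (A3) from the maximum principle, and obtain theorem \ref{thmheat}. Schr\"odinger blow-up follows in section \ref{Schro}. Sections \ref{Space} and \ref{Stein} prove theorems \ref{thmf} and \ref{thmex}; each can be read on its own. Section \ref{Dis} comments on the scope of the results and lists open questions.

\section{Large complex discs force slow motion}\label{Slow}

Near suitable points of maximum modulus, a holomorphic function behaves like an exponential $e^\tau w_1$ in a rescaled variable $\tau$. This is the central idea of Wiman--Valiron theory; see \cite{Hayman}. Macintyre \cite{Macintyre} derived it from convexity of the maximum modulus, and we follow that route in Banach space. Wittich \cite{Wittich} applied the theory to algebraic ODEs. For PDEs with solutions which are entire in both variables, see Fenton and Rossi \cite{FR}.

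The new difficulty here is the unbounded term $Aw$, which may balance $f(w)$. Large complex equilibria of \eqref{heat} do exactly that. We exploit that the two terms are homogeneous of different degrees. They cannot balance at $w_1$ and near $2w_1$ simultaneously.

\begin{lem}\label{two}
Assume \textup{(A1)--(A3)}. Then there are $0<\eps\le\frac12$ and $M_*\ge1$ such that no pair $w_1,w_2\in D(A)$ satisfies
\begin{equation}\label{pair}
M:=\|w_1\|\ge M_*,\qquad\|w_2-2w_1\|\le\eps M,\qquad\|Aw_k+f(w_k)\|\le\eps M^d\quad(k=1,2).
\end{equation}
\end{lem}

\begin{proof}
Given $0<\eps\le\frac12$, choose $M_*\ge1$ with $C_\eps\le\eps M_*^d$, and suppose \eqref{pair} holds. The constants $b,b_1,b_2$ below only depend on $d$ and $\|P\|$.

Since $\|w_k\|\le3M$, assumption (A2) gives
\[
\|Aw_k+p(w_k)\|\le(3^d+2)\eps M^d+\eps\|Aw_k\|.
\]
Absorbing the last term, we first obtain $\|Aw_k\|\le bM^d$, for some $b\ge1$. Reinsertion yields $\|Aw_k+p(w_k)\|\le b_1\eps M^d$.

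Let $v:=w_1/M$ and $u:=w_2-2w_1$. The map $p$ is homogeneous of degree $d$, and Lipschitz on the ball of radius 3. Therefore
\begin{equation}\label{Au}
\|Au+(2^d-2)M^dp(v)\|\le b_2\eps M^d.
\end{equation}
Choose $h:=\kappa/(bM^{d-1})$. Then $h\le\kappa$ and $h\|Av\|\le\kappa$, so that (A3) applies to $v$. On the other hand,
\[
\|J_hAu\|=h^{-1}\|J_hu-u\|\le(B+1)b\kappa^{-1}\eps M^d.
\]
Application of $J_h$ in \eqref{Au} now shows
\[
2\kappa\le\big(Bb_2+(B+1)b\kappa^{-1}\big)\eps.
\]
This is false for small $\eps$.
\end{proof}

\textbf{Proof of theorem \ref{thmmain}.}
Let $t_0=0$. With $\eps$ and $M_*$ from lemma \ref{two}, define
\[
L:=26/\eps,\qquad C_1:=\exp(L^2+L+1),\qquad C_2:=\max\{L,\ 2M_*,\ 2^{d+3}C_1/\eps\}.
\]
For $0<\rho<R$, let
\[
\mu(\rho):=\max_{|t|\le\rho}\|w(t)-w(0)\|.
\]
This function is continuous. By the Schwarz lemma, $\mu(\rho)/\rho$ is nondecreasing. By the three circles theorem, $\log\mu$ is convex in $\log\rho$, unless $w$ is constant. Both facts hold in Banach spaces, since the logarithm of the norm of a holomorphic function is subharmonic.

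Put $\rho_0:=R/C_1$ and $\mu_0:=\mu(\rho_0)$. It suffices to prove $\mu_0<C_2K$. This gives the first estimate in \eqref{landau}, and Cauchy's estimate gives the second. For entire $w$, the limit $R\to\infty$ then shows $\dot w(t_0)=0$ at every $t_0$.

Suppose therefore that
\begin{equation}\label{ind}
\mu_0\ge C_2K.
\end{equation}
We will construct radii $\rho_0<\rho_1<\dots<R$ such that
\begin{equation}\label{radii}
\mu(\rho_j)=\mu_j:=e^{jL}\mu_0,\qquad\ell_j:=\log(\rho_{j+1}/\rho_j)\le L(1-1/L)^j.
\end{equation}
Then $\sum\ell_j\le L^2$. Hence $\mu$ is unbounded on $\rho\le e^{L^2}\rho_0<R$, which is absurd.

\textbf{Step 1:} \emph{The next radius.}

Assume $\rho_0,\dots,\rho_j$ have been constructed, with the required bounds on $\ell_0,\dots,\ell_{j-1}$. Then $e^L\rho_j<R$ and $\mu(e^L\rho_j)\ge e^L\mu_j$. Thus there is $\rho_{j+1}$ with $\mu(\rho_{j+1})=\mu_{j+1}$ and $0<\ell_j\le L$. This settles the case $j=0$.

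Let $j\ge1$, and suppose the bound on $\ell_j$ in \eqref{radii} fails. The induction hypothesis and convexity then imply
\begin{equation}\label{flat}
(1-1/L)\,\ell_{j-1}<\ell_j\le\ell_{j-1},\qquad\ell_j>2^{-j}L.
\end{equation}
We will produce a pair $w_1,w_2$ which contradicts lemma \ref{two}.

\textbf{Step 2:} \emph{Exponential behavior.}

Choose $t_j$ with $|t_j|=\rho_j$ and $\|w(t_j)-w(0)\|=\mu_j$. For complex $|\tau|\le L$, define $t(\tau)$ and $y(\tau)\in X$ by
\begin{equation}\label{y}
t(\tau):=t_j\exp(\ell_j\tau/L),\qquad w(t(\tau))=w(0)+\mu_je^\tau y(\tau).
\end{equation}
Note $\rho_{j-1}\le|t(\tau)|\le\rho_{j+1}$. We bound the convex function $\log\mu$ by its two chords over these radii. By \eqref{flat},
\[
\log\frac{\mu(|t(\tau)|)}{\mu_j}\le
\begin{cases}
\Re\tau,&\text{for }\Re\tau\ge0,\\
(\ell_j/\ell_{j-1})\,\Re\tau\le\Re\tau+1,&\text{for }\Re\tau\le0.
\end{cases}
\]
Consequently $\|y(\tau)\|\le e$ for $|\tau|\le L$. Cauchy's estimate gives
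\begin{equation}\label{yprime}
\|y'(\tau)\|\le6/L\qquad\text{for }|\tau|\le1.
\end{equation}

\textbf{Step 3:} \emph{The forbidden pair.}

Let $w_1:=w(t(0))$ and $w_2:=w(t(\log2))$. By \eqref{ind} we have $\|w(0)\|\le\mu_j/L$. Hence $M=\|w_1\|\ge\mu_j/2\ge M_*$. By \eqref{y} and \eqref{yprime},
\[
\|w_2-2w_1\|=\|2\mu_j(y(\log2)-y(0))-w(0)\|\le13\mu_j/L\le\eps M.
\]
Next we differentiate \eqref{y} at $\tau\in\{0,\log2\}$. There $|t(\tau)|\ge\rho_0$ and $\|e^\tau(y+y')\|\le8$. With \eqref{flat}, this shows
\[
\|Aw_k+f(w_k)\|=\|\dot w(t(\tau))\|\le\frac{8L\mu_j}{\rho_0\ell_j}\le8C_1\,\frac{2^j}{R}\,\mu_j.
\]
Definition \eqref{K} and assumption \eqref{ind} imply $\mu_j^{d-1}\ge2^j\mu_0^{d-1}\ge2^jC_2/R$. Therefore
\[
\|Aw_k+f(w_k)\|\le8(C_1/C_2)\,\mu_j^d\le2^{d+3}(C_1/C_2)\,M^d\le\eps M^d.
\]
We have verified \eqref{pair}, contrary to lemma \ref{two}. This completes the induction \eqref{radii}, and the proof. \qed

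\section{The quadratic heat equation: maximum principle}\label{Max}

Complex solutions of \eqref{heat} do not obey a comparison principle. We only need the maximum principle for the linear resolvent, however.

\begin{lem}\label{Markov}
Let $Q$ be a compact metric space, and let $X=C^0(Q,\CC^k)$ carry the supremum of the Euclidean norm. For each $h>0$, assume that $J_h$ exists and acts on all components by the same positive operator on $C^0(Q)$, of norm at most $1$. Let $q:\CC^k\to\CC^k$ be a homogeneous polynomial map of degree $d\ge2$ which vanishes at the origin only. Let $f(w)(x)$ be the sum of $p(w)(x):=q(w(x))$ and a polynomial in $w(x)$ of lower degree, with coefficients continuous in $x$.

Then \textup{(A1)--(A3)} hold, with $B=1$ and with $\kappa$ depending on $q$ only.
\end{lem}

\begin{proof}
Assumptions (A1) and (A2) are immediate. Consider $v$ and $h$ as in (A3). Pick $x\in Q$ such that $z:=v(x)$ has length 1. By the Riesz representation theorem, $(J_hu)(x)=\int u\,d\nu$ for a positive measure $\nu$ of mass at most 1. Since $\|J_hv-v\|=h\|J_hAv\|\le\kappa$, we have
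\[
\Re\int\langle v,z\rangle\,d\nu\ge1-\kappa.
\]
Because $|v|\le1$, this implies $\nu(Q)\ge1-\kappa$ and $\int|v-z|^2\,d\nu\le2\kappa$. Let $\mathrm{Lip}\,q$ denote the Lipschitz constant of $q$ on the unit ball. Then
\[
|J_hp(v)(x)|\ge(1-\kappa)\min_{|z|=1}|q(z)|-\sqrt{2\kappa}\ \mathrm{Lip}\,q.
\]
For small $\kappa$ the right side exceeds $\kappa$.
\end{proof}

The lemma applies to the Dirichlet or Neumann Laplacian on smooth bounded domains of any dimension. It also applies to fractional Laplacians on tori, and to any other generator of a positive contraction semigroup on $C^0(Q)$.

\textbf{Proof of theorem \ref{thmheat}.}
Let $A=\partial_{xx}$ act on the $C^2$-functions with Neumann boundary conditions. By the maximum principle $J_h$ is positive, and $J_h1=1$. Put $\sigma:=|\lambda|^{1/2}+1/R$. Then $\tilde w(t):=\sigma^{-1}w(t_0+t/\sigma)$ solves
\[
\tilde w_t=\sigma^{-1}A\tilde w+6\tilde w^2-\lambda/\sigma^2
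\]
on a disc of radius $\sigma R\ge1$. Lemma \ref{Markov} applies to $\sigma^{-1}A$ and $q(z)=6z^2$. Moreover, (A2) holds with $C_\eps=1$. The constant of theorem \ref{thmmain} is therefore absolute, and
\[
\sigma^{-2}\|w_t(t_0)\|_\infty\le\frac{C}{\sigma R}\big(2+\sigma^{-1}\|w(t_0)\|_\infty\big).
\]
This proves \eqref{heatbound}. The limit $R\to\infty$ gives the remaining claim. \qed

\section{The quadratic Schr\"odinger equation: blow-up times}\label{Schro}

The link between real heteroclinicity and Schr\"odinger blow-up is due to \cite{Stuke,FS}. The argument in \cite{FS} uses holomorphy of $\Gamma$ on a left half plane, as provided by non-resonance. We work on a square instead.

\textbf{Proof of theorem \ref{thmpsi}.}
The group $\exp(-\mi s\partial_{xx})$ is unitary on the Banach algebra $H^1$, under Neumann boundary conditions. The standard contraction argument provides a local flow $S^s$ of \eqref{psi} in $H^1$; see \cite[chapter 6]{Pazy}. This flow is holomorphic in the initial condition. Its derivative $DS^s(\psi_0)$ solves the linearized equation. In particular it is complex linear, and strongly continuous in $(s,\psi_0)$.

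\textbf{Step 1:} \emph{Arbitrary targets.}

Suppose $\Psi(r,s):=S^s(\Gamma(r))$ exists on the whole square $|r-r_1|<R$, $|s|<R$. The orbit $r\mapsto\Gamma(r)\in H^1$ is analytic \cite[section 3.4]{Henry}. By \eqref{heat}, this implies $\Gamma_{xx}(r)\in H^1$. Hence $\Gamma(r)$ is in the domain of the generator of the above group. The variation of constants formula shows that $h\mapsto S^h(\Gamma(r))\in H^1$ is differentiable at $h=0$, with derivative $-\mi\Gamma_t(r)$. Since $S^{s+h}=S^s\circ S^h$, the chain rule gives
\[
\Psi_r=DS^s(\Gamma(r))\,\Gamma_t(r)=\mi\Psi_s.
\]
Both partial derivatives are continuous. Thus $\Psi$ is a holomorphic function of $t=r-\mi s$ which extends $\Gamma$. By section \ref{Set}, it is a holomorphic solution of \eqref{heat} on $|t-r_1|<R$. But now \eqref{heatbound} and \eqref{R} yield
\[
\|\Gamma_t(r_1)\|_\infty\le\big(\tfrac13+\tfrac19\big)\|\Gamma_t(r_1)\|_\infty.
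\]
This contradiction proves the first claim.

\textbf{Step 2:} \emph{The stable target.}

Let $a:=\sqrt{\lambda/6}$ and $W_+=W_0=-a$. Choose a constant lower bound $y(0)\le-a$ for $\Gamma$, and solve $\dot y=6y^2-\lambda$. Comparison on the time interval $[r-T,r]$ shows $\Gamma(r)\ge y(T)$. In the limit $T\to\infty$ we obtain $\Gamma\ge-a$. In particular $W_-\ge-a$. Moreover $W_-\ne W_0$, since $W_0$ is stable.

At a maximum of $W_-$ we have $6W_-^2-\lambda=-(W_-)_{xx}\ge0$. By the Neumann condition, this includes maxima at the boundary. Hence $\max W_-\ge a>0>W_0$, and there is $r_1$ such that $\max_x\Gamma(r_1,x)=0$.

At the location of that maximum, \eqref{heat} implies $\Gamma_t\le-\lambda$. Therefore $\|\Gamma_t(r_1)\|_\infty\ge\lambda$, whereas $\|\Gamma(r_1)\|_\infty\le a$. Definition \eqref{R} gives $R\le9C_0/\sqrt\lambda$. \qed

\section{Entire nonlinearities: complex space}\label{Space}

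Transcendental nonlinearities do not have a leading part. We therefore extend the solution to complex $x$, where Cauchy estimates control the Laplacian. The decisive point is that the complex $x$-domain does not shrink for large $|t|$. This is an instance of the separate analyticity theorems of Hartogs and Siciak \cite{Siciak}; we include the short argument. The growth of $f$ enters through the following lemma, a variant of the classical covering arguments of Bohr and P\'olya for composite functions.

\begin{lem}\label{Koebe}
Let $f$ be entire and not affine. Then there is $C_f$ such that any holomorphic function $g$ on the unit disc with $|f\circ g|\le S$ satisfies
\[
|g(\zeta)|\le C_f\,\frac{|g(0)|+(1+S)^{1/2}}{(1-|\zeta|)^2}.
\]
\end{lem}

\begin{proof}
Let $G$ be the component of $\{|f|<1+S\}$ which contains the range of $g$. By the maximum principle, $G$ is simply connected. Some Taylor coefficient of $f$ of order at least two is nonzero. Cauchy's estimate for that coefficient provides a point $z\notin G$ with $|z|\le C(1+S)^{1/2}$.

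Let $\varphi$ be a Riemann map of the unit disc onto $G$, with $\varphi(0)=g(0)$. Koebe's quarter theorem gives $|\varphi'(0)|\le4|z-g(0)|$. The Schwarz lemma for $\varphi^{-1}\circ g$ and Koebe's growth theorem \cite[chapter 2]{Duren} give $|g(\zeta)-g(0)|\le|\varphi'(0)|(1-|\zeta|)^{-2}$.
\end{proof}

\textbf{Proof of theorem \ref{thmf}.}
We may assume $0\in D$. Fix $x^0\in\Omega$, and let $\mathcal B(\rho)\subset\CC^N$ denote the polydisc of radius $\rho$ around $x^0$. Assuming that $E\cap\mathcal B(\rho)$ is not pluripolar for any $\rho>0$, we will show $w_t\equiv0$. This suffices, because pluripolar sets meet $\RR^N$ in Lebesgue null sets.

\textbf{Step 1:} \emph{Local analyticity.}

Holomorphy in $t=r+\mi s$ implies $w_{rr}+w_{ss}=0$. Hence $w$ solves the semilinear elliptic equation
\[
w_{rr}+w_{ss}+\Delta w=w_r-f(w)
\]
in $D\times\Omega$. By elliptic regularity, $w$ is smooth. Smooth solutions of analytic elliptic systems are real analytic \cite{Morrey}. The local power series of $w$ in $t,\bar t,x-x^0$ does not contain $\bar t$. For some $\delta>0$, it therefore defines a bounded holomorphic function
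\begin{equation}\label{series}
w(t,x)=\sum_{n\ge0}a_n(x)t^n\qquad\text{on }\{|t|<\delta\}\times\mathcal B(3\delta).
\end{equation}

\textbf{Step 2:} \emph{Extension to $\CC\times\mathcal B(3\delta)$.}

The functions $u_n:=\frac1n\log|a_n|$ are plurisubharmonic, or identically $-\infty$. They are uniformly bounded above on $\mathcal B(3\delta)$. Let $u:=\limsup u_n$. Its upper semicontinuous regularization $u^*$ is again plurisubharmonic or identically $-\infty$. By the theorem of Bedford and Taylor on negligible sets \cite{BT}, the set $\{u<u^*\}$ is pluripolar.

On $E$ we have $u=-\infty$. Thus
\[
E\cap\mathcal B(3\delta)\subseteq\{u<u^*\}\cup\{u^*=-\infty\}.
\]
Our assumption on $E$ forces $u^*\equiv-\infty$. By Hartogs' lemma, $u_n\to-\infty$ locally uniformly. Hence the series \eqref{series} converges locally uniformly on $\CC\times\mathcal B(3\delta)$. Its sum solves \eqref{heatf} there, by the identity theorem.

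\textbf{Step 3:} \emph{A bound which is uniform in time.}

Fix $R\ge1$. For $1\le\theta\le2$, let
\[
Z_\theta:=\{|t|<\theta R\}\times\mathcal B(\theta\delta),\qquad M(\theta):=1+\sup_{Z_\theta}|w|<\infty.
\]
The constants $C$ below do not depend on $R$, $\theta$, or $\eps$. For $\eps>0$ and $\theta+2\eps\le2$, Cauchy's estimates give
\[
|f(w)|=|w_t-\Delta w|\le C\eps^{-2}M(\theta+2\eps)\qquad\text{on }Z_{\theta+\eps}.
\]
For each $x\in\mathcal B(\theta\delta)$, apply lemma \ref{Koebe} to $g(\zeta):=w((\theta+\eps)R\zeta,x)$. The values $g(0)=a_0(x)$ are bounded independently of $R$. Points of $Z_\theta$ correspond to $1-|\zeta|\ge\eps/2$. We conclude
\begin{equation}\label{iter}
M(\theta)\le C\eps^{-3}M(\theta+2\eps)^{1/2}.
\end{equation}
Now iterate \eqref{iter} with $\theta=2-2^{-j}$ and $\eps=2^{-j-2}$, for $j=0,1,\dots$\,. Since $2^{-j}\log M(2)\to0$, we obtain
\[
\log M(1)\le\sum_{j\ge0}2^{-j}\log\big(8^{j+2}C\big).
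\]
The right side is finite and independent of $R$. Hence $w$ is bounded on $\CC\times\mathcal B(\delta)$, and $w_t$ vanishes there by Liouville's theorem. Real analyticity on the connected set $D\times\Omega$ implies $w_t\equiv0$. \qed

\section{Entire heteroclinic orbits: a Stein surface}\label{Stein}

We prove theorem \ref{thmex} in three stages. We first glue a source to a sink, and obtain a complex surface with an explicit entire heteroclinic orbit $\gamma$. We then find a Stein neighborhood of $\gamma(\CC)$ and the two equilibria. Finally we embed that neighborhood in $\CC^{10}$.

Siu's theorem on Stein neighborhoods \cite{Siu} does not apply, because the closure of $\gamma(\CC)$ is not an analytic set near the equilibria. We borrow the idea of combining logarithmic poles with a strictly plurisubharmonic function from Demailly \cite{Demailly} and Col\c{t}oiu \cite{Coltoiu}. From now on, ``psh'' abbreviates ``plurisubharmonic''.

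\subsection{The model surface}

On $\CC^2$, consider the following data. Case (b) corresponds to $m=1$.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{l|c|c}
&\text{cases (a), (b)}&\text{case (c)}\\\hline
\text{vector field }V(z)&(z_1,\ mz_2+z_1^m)&(\mu z_1,\ \bar\mu z_2)\\
\text{polynomial }\omega(z)&z_1&z_1z_2\\
\text{involution }\iota(z)&(1/z_1,\ -z_2/z_1^{2m})&(1/z_1,\ 1/z_2)\\
\text{conjugation }\sigma(z)&(\bar z_1,\ \bar z_2)&(\bar z_2,\ \bar z_1)\\
\text{flow coordinates }\Pi(t,c)&(e^t,\ (t+c)e^{mt})&(e^{\mu t+\mi c},\ e^{\bar\mu t-\mi c})
\end{array}
\]
In each case $V'(0)$ is similar to $\Lambda$. The map $\Pi$ is a local biholomorphism of $\CC^2$ onto $Z:=\{\omega\ne0\}$, and
\begin{equation}\label{Pi}
\Pi_t=V(\Pi),\qquad\omega(\Pi)=e^t,\qquad\iota\Pi(t,c)=\Pi(-t,-c),\qquad\sigma\Pi(t,c)=\Pi(\bar t,\bar c).
\end{equation}
In particular, $\iota$ transforms $V$ into $-V$.

The map $\Pi$ is injective on $\{|c|<1\}$. Indeed, $\Pi(t,c)=\Pi(t',c')$ implies $t-t'=2\pi\mi k$ for an integer $k$. It further implies $c'-c=2\pi\mi k$ in cases (a) and (b), and $c'-c\in\pi(1+\mi)k+2\pi\mathbb Z$ in case (c). Thus $|c-c'|<2$ forces $k=0$ and $c=c'$.

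Let $\mathcal N(z):=|z_1|^2+|z_2|^2$. For $|s|\to\infty$, and uniformly for bounded $r$ and $c$, the function $\mathcal N\circ\Pi$ tends to infinity. Its derivatives of orders $0,1,2$ are $O(e^{|s|})$. It follows that
\[
\gamma(t):=\Pi(t,0)
\]
parametrizes a closed complex curve in $Z$.

Now take two copies $\CC^2_\pm$ of $\CC^2$, with origins $O_\pm$, and identify $z\in Z\subset\CC^2_-$ with $\iota(z)\in\CC^2_+$. Call the resulting space $\Sigma$. We regard $\Pi$ and $\gamma$ as maps into $\CC^2_-\subset\Sigma$. The definition $r:=\mp\log|\omega|$ on $\CC^2_\pm$ gives a continuous map $r:\Sigma\to[-\infty,\infty]$, which agrees with $\Re t$ in flow coordinates. Any two points which do not share a chart are separated by $r$. Hence $\Sigma$ is a Hausdorff complex surface.

The fields $\mp V$ on $\CC^2_\pm$ define a holomorphic vector field on $\Sigma$, again called $V$. Likewise, $\sigma$ defines an antiholomorphic involution of $\Sigma$. It commutes with the real-time flow, and fixes $O_\pm$ and all points of $\gamma(\RR)$. By \eqref{Pi}, the orbit $\gamma:O_-\leadsto O_+$ is heteroclinic and entire.

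\subsection{A Stein neighborhood}

\begin{lem}\label{polar}
There is a psh function $\chi$ on $\CC^2$ such that $e^\chi$ is continuous and
\[
\{\chi=-\infty\}=\gamma(\CC)\cup\{\omega=0\}.
\]
\end{lem}

\begin{proof}
The map $z\mapsto(z,1/\omega(z))$ embeds $Z$ properly in $\CC^3$. The image of $\gamma(\CC)$ is a closed analytic set, and therefore the zero set of an entire map $G:\CC^3\to\CC^k$. Let $G_n$ be the Taylor polynomial of $G$ of degree $n$. Define
\[
\varphi_n(z):=\tfrac1n\log\big|\omega(z)^n\,G_n(z,1/\omega(z))\big|.
\]
The expression inside the norm is a polynomial map on $\CC^2$. It is bounded by $C(1+|z|)^n(1+|\omega|)^n$, because the Taylor coefficients of $G$ are absolutely summable. The psh functions $\varphi_n$ are thus locally bounded above, uniformly in $n$.

On $Z\setminus\gamma(\CC)$ they converge to $\log|\omega|$, locally uniformly. Since $G$ is entire, we also have $|G-G_n|^{1/n}\to0$ on compact sets. Hence $\varphi_n\circ\gamma\to-\infty$, locally uniformly on $\CC$. Choose $n_j\nearrow\infty$ with $\varphi_{n_j}(\gamma(t))\le-2^j$ for $|t|\le j$, and put
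\[
\chi:=\log|\omega|+\sum_{j\ge1}2^{-j}\max\{\varphi_{n_j},-2^j\}.
\]
Locally, and after subtraction of constants, the partial sums decrease. Therefore $\chi$ is psh. On $Z\setminus\gamma(\CC)$ the series converges locally uniformly, to a finite continuous function. Everywhere else $\chi=-\infty$, and continuity of $e^\chi$ follows from upper semicontinuity.
\end{proof}

\begin{lem}\label{nbhd}
The set $\gamma(\CC)\cup\{O_-,O_+\}$ has an open Stein neighborhood $U$ in $\Sigma$.
\end{lem}

\begin{proof}
A complex manifold is Stein if it has a continuous strictly psh exhaustion function \cite{Narasimhan}. We construct $U$ together with such a function.

We will twice use the following elementary fact. Let $g$ and $\eta$ be continuous real functions on a space $Y$, where $\inf\eta>0$ and $\eta$ has compact sublevel sets. Then there is a convex increasing function $H$ on $[0,\infty)$ such that $H(0)=0$, and $H(\eta)>g$ on $Y$.

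\textbf{Step 1:} \emph{Three defining functions.}

On the tube $T:=\Pi(\{|r|<3,\ |c|<\frac12\})$, with coordinates $(t,c)$, define
\[
\eta:=\cosh(2s)\cos r+|c|^2-\tfrac14,\qquad\eta_+:=\max\{\eta,0\}.
\]
The Levi form of $\eta$ is
\begin{equation}\label{levi}
\tfrac34\cosh(2s)\cos r\ |dt|^2+|dc|^2.
\end{equation}
It is positive for $|r|<\pi/2$, whereas $\eta<0$ on the rest of $T$. Hence $\eta_+$ is psh on $T$ and vanishes for $|r|\ge\pi/2$. For $|r|\le1$, we have $\eta\ge\frac14\cosh(2s)$.

The set $\{|r|\le2\}\setminus\Pi(\{|c|<1/e\})$ is closed in $\CC^2$. It avoids the origin, and $\chi$ is finite and continuous there. We can therefore choose $H_1$, as above, such that $\chi+H_1(\mathcal N)>0$ on this set. Let $v_\pm$ denote the psh function $\chi+H_1(\mathcal N)$, read in the chart $\CC^2_\pm$. By the symmetry \eqref{Pi}, we have for either sign
\begin{equation}\label{P1}
|r|\le2,\ \ v_\pm\le0\qquad\Longrightarrow\qquad z\in T,\ \ |c|<1/e.
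\end{equation}

Next consider the closed set of all $(t,c)$ with $|r|\le1$, $|c|\le\frac12$, and $\max\{v_-,v_+\}\ge-1$. It avoids $c=0$, and $\eta\ge\frac14$ has compact sublevel sets there. Choose $H_2$ such that $H_2(\eta)>-\log|c|$ on this set. Then $v_0:=\log|c|+H_2(\eta_+)$ is psh on $T$, and
\begin{equation}\label{P2}
z\in T,\ \ |r|\le1,\ \ v_0\le0\qquad\Longrightarrow\qquad v_-<-1,\ \ v_+<-1.
\end{equation}
The exponentials of $v_-$, $v_0$, $v_+$ are continuous.

\textbf{Step 2:} \emph{The domain.}

Define
\[
v:=\begin{cases}
\max\{-1,v_\pm\}&\text{on }\{\pm r\ge2\},\\
\max\{-1,v_\pm,v_0\}&\text{on }T\cap\{0\le\pm r\le2\},
\end{cases}
\]
and let $U$ consist of the points where $v$ is defined and negative. We check the interfaces.

At a point with $r=\pm2$ and $v_\pm<0$, property \eqref{P1} and $\eta_+=0$ give $v_0<-1$. Near that point, both formulas reduce to $\max\{-1,v_\pm\}$. At a point with $r=0$ and $v_0<0$, property \eqref{P2} applies. Near that point, both formulas reduce to $\max\{-1,v_0\}$.

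Thus $U$ is well-defined and open, and $v:U\to[-1,0)$ is continuous and psh. By construction, $U$ contains $\gamma(\CC)$ and $O_\pm$.

For $0<\delta\le1$, the set $\{v\le-\delta\}$ is closed in $\Sigma$. This is clear for its parts in $\{\pm r\ge2\}$. For the other two parts, note that the sets $\{0\le\pm r\le2,\ v_\pm\le-\delta\}$ are closed in $\Sigma$. By \eqref{P1} they lie in $T$, where $e^{v_0}$ is continuous.

\textbf{Step 3:} \emph{The exhaustion.}

Extend $\eta_+$ by zero to a psh function on $U$. Let $\mathcal N_\pm$ denote $\mathcal N$ in the chart $\CC^2_\pm$. Fix a smooth cut-off $\beta\ge0$, with $\beta(r)=1$ for $r\le0$ and $\beta(r)=0$ for $r\ge1$. On $U$, define
\[
\varrho:=\beta(r)\,\mathcal N_-+\beta(-r)\,\mathcal N_++C\eta_+^2.
\]
For $\pm r>1$, the function $\varrho=\mathcal N_\pm+C\eta_+^2$ is strictly psh. For $|r|\le1$ we use the coordinates $(t,c)$. There, the Levi form of the first two terms is $O(e^{|s|})$. The Levi form of $\eta^2$ is at least $2\eta$ times \eqref{levi}, and hence at least $\frac18\cosh(2s)(|dt|^2+|dc|^2)$. For large $C$, the function $\varrho$ is therefore strictly psh on all of $U$.

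We have $\varrho\ge\mathcal N_\pm$ for $\pm r\ge0$. Sublevel sets of $\varrho$ are thus relatively compact in $\Sigma$. The function $-1/v\ge1$ is psh, and its sublevel sets are closed in $\Sigma$ by step 2. Consequently $\varrho-1/v$ is a continuous strictly psh exhaustion function of $U$.
\end{proof}

\subsection{Embedding}

\textbf{Proof of theorem \ref{thmex}.}
Replace $U$ by the component of $U\cap\sigma(U)$ which contains $\gamma(\CC)$. This is a $\sigma$-invariant Stein surface which contains $O_\pm$. Any Stein surface admits a proper holomorphic embedding $\mathcal E_0$ in $\CC^5$; see \cite[section 5.3]{Hormander}. Put $\mathcal E_1:=\overline{\mathcal E_0\circ\sigma}$. Then
\[
\mathcal E:=\big(\mathcal E_0+\mathcal E_1,\ \mi(\mathcal E_0-\mathcal E_1)\big):\ U\to\CC^{10}
\]
is a proper holomorphic embedding with $\mathcal E\circ\sigma=\overline{\mathcal E}$. Define $W_\pm:=\mathcal E(O_\pm)\in\RR^{10}$ and $\Gamma:=\mathcal E\circ\gamma$. The curve $\Gamma$ is entire, and real for real $t$.

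By Cartan's theorem B \cite[chapter 7]{Hormander}, holomorphic functions on the closed submanifold $\mathcal E(U)$ extend to $\CC^{10}$. Hence there is an entire vector field $f_0$ with
\begin{equation}\label{ext}
f_0\circ\mathcal E=\mathcal E'\cdot V.
\end{equation}
Averaging $f_0(w)$ with $\overline{f_0(\bar w)}$ preserves \eqref{ext}. We may thus assume $f_0$ is real on $\RR^{10}$.

It remains to adjust the linearizations transversely to $\mathcal E(U)$. The tangent planes at $W_\pm$ are invariant under complex conjugation and under $f_0'(W_\pm)$. On these planes, $f_0'(W_\pm)$ is similar to $\mp\Lambda$. Let $L_\pm$ be the real matrix which agrees with $f_0'(W_\pm)$ on the tangent plane, and equals $-\mathrm{id}$ on its orthogonal complement.

The rows of $L_\pm-f_0'(W_\pm)$ annihilate the tangent plane. By Cartan's theorem A, entire functions generate the ideal of $\mathcal E(U)$ at every point. Therefore there are entire maps $g_\pm:\CC^{10}\to\CC^{10}$ which vanish on $\mathcal E(U)$ and satisfy $g_\pm'(W_\pm)=L_\pm-f_0'(W_\pm)$. By the same averaging, we may take them to be real. Choose a real affine function $\ell$ with $\ell(W_-)=0$ and $\ell(W_+)=1$. Then
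\[
f:=f_0+\ell g_++(1-\ell)g_-
\]
still satisfies \eqref{ext}, and $f'(W_\pm)=L_\pm$. In particular $\dot\Gamma=f(\Gamma)$, and all claims of the theorem follow. \qed

\section{Discussion}\label{Dis}

\subsection{The scope of nondegeneracy}

Assumption (A3) cannot be dropped from theorem \ref{thmmain}. For $A=0$ and $f(w_1,w_2)=(0,w_1^2)$, the solution $(1,t)$ is entire.

On the other hand, (A3) does not require a maximum principle. Consider $A=-\partial_x^4$ on the circle, in sup-norm, and $p(w)=\pm w^d$. Then $J_h$ is convolution with an exponentially decaying kernel of integral 1, rescaled to width $h^{1/4}$. Hence $\|J_hu-u\|\le Ch^{1/4}\|u_x\|$. For $v$ and $h$ as in (A3), the interpolation inequality $\|v_x\|\le C\|v\|^{3/4}\|Av\|^{1/4}$ gives $\|J_hv^d-v^d\|\le C\kappa^{1/4}$. This proves (A3), for small $\kappa$. Linear terms with fewer derivatives are covered by (A2). Theorem \ref{thmmain} therefore applies to the Swift--Hohenberg equation $w_t=-(1+\partial_{xx})^2w+\lambda w-w^3$, for example.

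\subsection{Open questions}

Theorems \ref{thmmain} and \ref{thmf} trade the spectral assumptions of \cite[theorem 1.1]{FS} for structure of the equation. They do not contain that theorem for arbitrary entire $f$ on a Banach space. By theorem \ref{thmex}, no statement without spectral assumptions can hold in that generality. We have not decided whether the stability assumption (ii) alone can be dropped there, when (i), (iii), and (iv) are kept.

The vector fields of theorem \ref{thmex} are not explicit, and we have not tried to minimize their dimension. We do not know whether polynomial examples exist. By theorem \ref{thmmain}, the homogeneous part of top degree of any such example must vanish at some nonzero complex vector.

\end{document}
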